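# A Short Route to the Fixed Point Algebras of Easy Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Weber gave partition criteria for the fixed point algebra of a free easy quantum group in the Cuntz algebra to be a Kirchberg algebra. They also computed its $K$-theory for $O_n^+$, $S_n^+$ and $H_n^{s+}$. We give a short proof of these results. The main criterion reduces to finding one white partition with a block that is not a singleton. All the $K$-groups come from one unitriangular change of basis.

## 1 Introduction

A *compact matrix quantum group* in the sense of Woronowicz [21] acts on the *Cuntz algebra* $\mathcal O_n$ through its fundamental representation [10]. Gabriel [7] showed that the fixed point algebra $\mathcal O^\alpha$ is a Kirchberg algebra under two conditions (C1) and (C2) on the fusion rules.

For the *easy quantum groups* of Banica–Speicher [3] and Tarrago–Weber [20], intertwiners are described by partitions. Gabriel and Weber [8] studied $\mathcal O^\alpha$ in the noncrossing case and obtained four main theorems. Their Theorems 3.6 and 3.7 give partition versions of (C1) and (C2), and criteria for these to hold. Their Theorems 4.1 and 5.11 compute $K_*(\mathcal O^\alpha)$ for $O_n^+$, $S_n^+$ and $H_n^{s+}$. We reprove all four (see Corollary 3.3 and Theorems 4.1 and 5.1 below), using no result of [7] or [8].

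There are two simplifications. First, (C1) is equivalent to the existence of a white one-row partition in which two points are joined. This replaces the case-by-case constructions of [8], and it needs neither through-block decompositions nor the classification of irreducible representations. Second, the $K$-theory depends only on the leading term of $v\otimes u$. This removes the degree function, the chain group, the passage to $u^{\otimes s}$ and the inductive system of cokernels from [8, Section 5]. Like [8], we quote the known fusion rules of the examples and the Kirchberg–Phillips theorem. In place of the theory of [7], we quote the basic theorems on graph algebras.

Several ingredients come from earlier work. The realisation of fixed point algebras as corners of graph algebras is due to Mann, Raeburn and Sutherland [13] for finite groups. It was extended to compact groups in [12, 15] and to planar algebras in [9]. We include a direct proof in our setting. Triangularity with respect to word length is the usual way to show that a fusion ring is free, see [4, Section 7] and [18, Lemma 3.2], and longest words also appear in [8]. Nested partitions are used in [8] as well, and our treatment of (C2) is essentially theirs.

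Section 2 fixes notation, Section 3 contains the general arguments, and Sections 4 and 5 treat the examples. Section 6 is a complement, not needed for the results of [8]. It extends the $K$-theory computation to all free easy quantum groups.

## 2 Reminders

### 2.1 Partitions and easy quantum groups

Throughout, $n\ge2$ and $H=\mathbb C^n$ has basis $e_1,\dots,e_n$. We consider partitions of $k$ upper and $l$ lower points, each coloured white or black. A *category of partitions* $\mathcal C$ contains the identity partitions and the two-coloured pairs. It is closed under tensor product, composition, involution and rotation. A point changes colour when it is rotated to the other row. We write $\mathcal C^\circ(k,l)$ for the partitions in $\mathcal C(k,l)$ with only white points, and $|$ for the white identity partition.

A partition $p$ defines a map $T_p\colon H^{\otimes k}\to H^{\otimes l}$. Its matrix entry at a labelling of the points is $1$ if the labelling is constant on blocks, and $0$ otherwise. We have $T_{p\otimes q}=T_p\otimes T_q$ and $T_{p^*}=T_p^*$, and $T_qT_p$ is a positive multiple of $T_{qp}$. The easy quantum group $\mathbb G$ of $\mathcal C$ has a unitary fundamental representation $u$ on $H$ with
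$$\operatorname{Hom}(u^{\otimes k},u^{\otimes l})=\operatorname{span}\{T_p: p\in\mathcal C^\circ(k,l)\},$$
see [20]. It is *free* if $\mathcal C$ is noncrossing. In that case these $T_p$ are linearly independent for $n\ge4$ [4, Theorem 5.5]. For noncrossing pair partitions, $n\ge2$ suffices [1].

Let $c(p)$ be the number of white points minus the number of black points, after all points have been rotated to the lower row. It is additive under tensor product and composition, and it changes sign under involution. Hence $c(\mathcal C)=k(\mathcal C)\mathbb Z$ for a unique $k(\mathcal C)\in\mathbb N_0$.

Two partitions of four lower points coloured $\circ\circ\bullet\bullet$ will occur:
$$\pi_2=\{\{1,2\},\{3,4\}\},\qquad \pi_4=\{\{1,2,3,4\}\}.$$

Let $\operatorname{Proj}(a)$ be the set of $p\in\mathcal C^\circ(a,a)$ with $p=p^*=p^2$. It is ordered by $q\prec p$ if $pq=qp=q\neq p$, and its largest element is $|^{\otimes a}$. Let $R_p$ be the projection onto $\sum_{q\prec p}\operatorname{ran}T_q$. Let $P_p$ be the projection onto $\operatorname{ran}T_p\ominus\operatorname{ran}R_p$. Both are intertwiners, and induction along $\prec$ gives
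$$\operatorname{ran}T_p=\operatorname{ran}P_p\oplus\sum_{q\prec p}\operatorname{ran}P_q. \tag{2.1}$$

**Lemma 2.1.** *If the maps $T_r$, $r\in\mathcal C^\circ(a,a)$, are linearly independent, then $P_p\ne0$ for all $p\in\operatorname{Proj}(a)$.*

*Proof.* $R_p$ is a polynomial without constant term in the positive operator $\sum_{q\prec p}T_q$. It is therefore a combination of maps $T_r$ with $r=q_1\cdots q_j$, where $j\geq 1$ and all $q_i\prec p$. Such an $r$ satisfies $q_1r=r$, whereas $q_1p\ne p$. So $r\neq p$, and $R_p$ is not a nonzero multiple of $T_p$. ∎

### 2.2 The conditions

Let $\mathcal T_u$ be the set of classes of irreducible subrepresentations of the powers $u^{\otimes l}$, $l\ge0$. It contains the trivial representation $\epsilon$. The conditions considered in [8] are the following.

- **(C1)** Each $v\in\mathcal T_u$ admits a $w\in\mathcal T_u$ with $\epsilon\le v\otimes w$.
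- **(C$_P$1)** Each $p\in\operatorname{Proj}(a)$ admits $b\in\mathbb N_0$, $q\in\operatorname{Proj}(b)$ and $r\in\mathcal C^\circ(0,a+b)$ with $(P_p\otimes P_q)T_r\ne0$.
- **(C2)** For some $N\ge0$ and $k_0\ge1$ we have $u^{\otimes N}\le u^{\otimes(N+k_0)}$, and $\operatorname{Hom}(u^{\otimes l},u^{\otimes(l+t)})=0$ for all $l$ and $0<t<k_0$.
- **(C$_P$2)** For some $N\ge0$ and $k_0\ge1$ there is $r\in\mathcal C^\circ(N+k_0,N)$ with $rr^*=|^{\otimes N}$, and $\mathcal C^\circ(l,l+t)=\varnothing$ for all $l$ and $0<t<k_0$.

### 2.3 Cuntz algebras and graph algebras

The algebra $\mathcal O_n$ is generated by isometries $S_1,\dots,S_n$ with $\sum_iS_iS_i^*=1$. The action of $\mathbb G$ and its fixed point algebra are
$$\alpha(S_i)=\sum_jS_j\otimes u_{ji},\qquad \mathcal O^\alpha=\{x\in\mathcal O_n:\alpha(x)=x\otimes1\}.$$
For a multi-index $i$, put $S_i=S_{i_1}\cdots S_{i_k}$. We identify $T\in B(H^{\otimes k},H^{\otimes l})$ with $\sum_{i,j}T_{ji}S_jS_i^*$. These elements span a dense subspace of $\mathcal O_n$.

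Let $E$ be a countable directed graph in which each vertex emits a finite, nonzero number of edges. Its algebra $C^*(E)$ is universal for mutually orthogonal projections $Q_v$, indexed by the vertices, and partial isometries $X_f$, indexed by the edges, such that
$$X_f^*X_f=Q_w\ \text{ for } f\colon v\to w,\qquad Q_v=\sum_{f\text{ leaves }v}X_fX_f^*.$$
For a path $\mu=f_1\dots f_k$, put $X_\mu=X_{f_1}\cdots X_{f_k}$, with $X_\mu=Q_v$ for the empty path at $v$. The elements $X_\mu X_\nu^*$, where $\mu$ and $\nu$ end at the same vertex, span a dense subspace. We use three standard facts.

- **(G1)** $C^*(E)$ is separable and nuclear, and it satisfies the UCT [11, Proposition 2.6].
- **(G2)** If every cycle has an exit, then any representation in which no $Q_v$ vanishes is faithful. If $E$ is also strongly connected, then $C^*(E)$ is simple and purely infinite [5, Sections 3 and 5].
- **(G3)** On the free abelian group on the vertices, consider the map $v\mapsto\big(\sum_{f\colon v\to w}w\big)-v$. Its kernel is $K_1(C^*(E))$. Its cokernel is $K_0(C^*(E))$, with $v$ corresponding to $[Q_v]$ [17, Theorem 3.2].

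A full corner of $C^*(E)$ is stably isomorphic to $C^*(E)$. It inherits the properties in (G1), simplicity and pure infiniteness, and its inclusion is an isomorphism on $K$-theory.

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite $C^*$-algebra. By the Kirchberg–Phillips theorem, unital Kirchberg algebras with the UCT are classified by $(K_0,[1],K_1)$. For $\mathcal O_\infty$ this triple is $(\mathbb Z,1,0)$, see [16, 19].

## 3 Easy quantum groups acting on the Cuntz algebra

### 3.1 The fixed point algebra as a corner

We view representations as elements of the free abelian group $\mathbb Z\mathcal T_u$, and we put
$$\varphi\colon\mathbb Z\mathcal T_u\to\mathbb Z\mathcal T_u,\qquad\varphi(v)=v\otimes u-v.$$
The next statement is the quantum group form of results in [12, 13, 15]. The first paragraph of its proof goes back to [10, 14].

**Proposition 3.1.** *We have $K_1(\mathcal O^\alpha)\cong\ker\varphi$ and $K_0(\mathcal O^\alpha)\cong\operatorname{coker}\varphi$, with $[1]$ corresponding to $\epsilon$. If* (C1) *holds, then $\mathcal O^\alpha$ is a unital Kirchberg algebra satisfying the UCT.*

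*Proof.* For $T\in B(H^{\otimes k},H^{\otimes l})$ we have $\alpha(T)=u^{\otimes l}(T\otimes1)(u^{\otimes k})^*$. So $T$ is fixed exactly when it is an intertwiner. If $h$ is the Haar state, then $(\mathrm{id}\otimes h)\alpha$ is a contractive projection onto $\mathcal O^\alpha$ which preserves each $B(H^{\otimes k},H^{\otimes l})$. Hence the intertwiners span a dense subspace of $\mathcal O^\alpha$.

Let $E$ have vertex set $\mathcal T_u$, with one edge $f\colon v\to w$ for each summand $w$ in a fixed orthogonal decomposition of $v\otimes u$ into irreducibles. Let $J_f\colon H_w\to H_v\otimes H$ be the corresponding isometric intertwiner. Every cycle has an exit, since otherwise the dimension would be multiplied by $n$ at each step around it.

Represent $\mathcal O_n$ faithfully and unitally on a Hilbert space $L$. Identify $H\otimes L$ with $L$ by the unitary $e_i\otimes\zeta\mapsto S_i\zeta$. Then $T\in B(H^{\otimes k},H^{\otimes l})$ acts as $T\otimes1_L$. The operators
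$$X_f=J_f\otimes1_L\colon\ H_w\otimes L\longrightarrow H_v\otimes H\otimes L=H_v\otimes L$$
satisfy the graph relations on $\bigoplus_vH_v\otimes L$. By (G2), they represent $C^*(E)$ faithfully.

For a path $\mu$ of length $k$ from $\epsilon$ to $w$, we have $X_\mu=J_\mu\otimes1_L$. Here $J_\mu\colon H_w\to H^{\otimes k}$ is defined recursively by $J_{\mu f}=(J_\mu\otimes1_H)J_f$. These isometries decompose $u^{\otimes k}$ into irreducibles. By Schur's lemma, the maps $J_\mu J_\nu^*$, for paths from $\epsilon$ with a common end, span the intertwiner spaces. Therefore
$$\mathcal O^\alpha=Q_\epsilon C^*(E)Q_\epsilon.$$

Each vertex $w$ is the end of a path $\mu$ from $\epsilon$, and then $Q_w=X_\mu^*Q_\epsilon X_\mu$. So the corner is full, and (G3) gives its $K$-theory. Under (C1), each $v$ satisfies $\epsilon\le v\otimes u^{\otimes b}$ for some $b$, which gives a path from $v$ back to $\epsilon$. Thus $E$ is strongly connected, and (G1) and (G2) apply. ∎

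### 3.2 Checking the conditions

We introduce one more condition.

- **(B)** For some $m$, a partition in $\mathcal C^\circ(0,m)$ has a block with at least two points.

**Theorem 3.2.** *Let $\mathbb G$ be any easy quantum group.*

1. (C1) *is equivalent to* (B). *Condition* (C$_P$1) *holds if and only if* (B) *holds and no $P_p$ vanishes.*
2. *Each of* (C2) *and* (C$_P$2) *is equivalent to $k(\mathcal C)\ne0$. One may then take $k_0=k(\mathcal C)$ and any $N$.*
3. (B) *fails if $k(\mathcal C)=0$. It holds if $k(\mathcal C)\neq0$ and $\mathcal C$ contains $\pi_2$ or $\pi_4$.*

*Proof.* (1) Call a projection $P\in\operatorname{End}(u^{\otimes a})$ *good* if $(P\otimes1)\eta\ne0$ for some $b$ and some invariant vector $\eta\in H^{\otimes a}\otimes H^{\otimes b}$. By complete reducibility, (C1) says that every nonzero $P$ is good. The vectors $T_r$ span the invariant vectors, and by (2.1) the ranges of the $P_q$, $q\in\operatorname{Proj}(b)$, span $H^{\otimes b}$. So (C$_P$1) says that every $P_p$ is good.

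Suppose that $r$ satisfies (B). After a cyclic rotation, its first point is joined to another point. Write $T_r=\sum_ie_i\otimes\eta_i$. The vectors $\eta_i$ are nonzero. They are mutually orthogonal, because $\eta_i$ carries $e_i$ at that other point. Nesting $a$ copies of $r$ gives the invariant vector
$$\eta=\sum_{i_1,\dots,i_a}(e_{i_1}\otimes\dots\otimes e_{i_a})\otimes(\eta_{i_a}\otimes\dots\otimes\eta_{i_1}).$$
The right-hand factors are linearly independent, so $(P\otimes1)\eta=0$ forces $P=0$. Thus every nonzero $P$ is good.

Suppose that (B) fails. Then every invariant vector in any $H^{\otimes m}$ is a multiple of $\xi^{\otimes m}$, where $\xi=\sum_ie_i$. If all $\mathcal C^\circ(0,a)$ with $a\ge1$ are empty, then neither $1_H$ nor $P_|$ is good. Otherwise take $r\in\mathcal C^\circ(0,a)$ with $a\geq1$, so that $T_r=\xi^{\otimes a}$. The projection onto $(\xi^{\otimes a})^\perp$ is then a nonzero intertwiner which is not good. It dominates $P_{|^{\otimes a}}$, since $rr^*\prec|^{\otimes a}$. In either case both conditions fail.

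(2) Put $k=k(\mathcal C)$. A partition in $\mathcal C^\circ(l,l+t)$ has $c=t$, so this set is empty unless $t\in k\mathbb Z$. For $k=0$, this rules out both conditions. For $k>0$, it gives their second halves with $k_0=k$.

For the first halves, rotate a partition of $\mathcal C$ with $c=k$ to the lower row. Cap off neighbouring points of opposite colours for as long as possible. This leaves some $p_0\in\mathcal C^\circ(0,k)$. Then $r=|^{\otimes N}\otimes p_0^*$ satisfies $rr^*=|^{\otimes N}$, and $T_r^*$ embeds $u^{\otimes N}$ in $u^{\otimes(N+k)}$.

(3) If $k=0$, then $\mathcal C^\circ(0,m)$ is empty for $m\ge1$. Let $k>0$. Rotating the two black points of $\pi_2$ or $\pi_4$ upwards gives a partition $d\in\mathcal C^\circ(2,2)$ whose lower points are joined. Then $(d\otimes|^{\otimes(2k-2)})(p_0\otimes p_0)$ satisfies (B). ∎

Together with Lemma 2.1 and Proposition 3.1, this gives the first two theorems of Gabriel and Weber.

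**Corollary 3.3** ([8, Theorems 3.6 and 3.7]). *Let $\mathbb G$ be a free easy quantum group. Then* (C$_P$1) *implies* (C1), *and* (C$_P$2) *implies* (C2). *Moreover:*

- *If $k(\mathcal C)=0$, then* (C$_P$1) *and* (C$_P$2) *both fail.*
- *If $k(\mathcal C)\ne0$, then* (C$_P$2) *holds.*
- *If $k(\mathcal C)\ne0$ and $\mathcal C$ contains $\pi_2$ or $\pi_4$, then $\mathcal O^\alpha$ is a Kirchberg algebra with the UCT. Condition* (C$_P$1) *then holds whenever no $P_p$ vanishes, and in particular for all $n\ge4$.*

**Remark 3.4.** The nonvanishing of the $P_p$ is tacit in [8], and (C$_P$1) is impossible without it. It can fail for small $n$. For $S_2^+$ we have $P_{|\otimes|}=0$, because $\xi\otimes H$, $H\otimes\xi$ and the vectors $e_i\otimes e_i$ span $H^{\otimes2}$.

### 3.3 Computing the $K$-theory

**Lemma 3.5.** *Let $\ell\colon\mathcal T_u\to\mathbb N_0$ be a function with $\ell(\epsilon)=0$. Let $\sigma\colon\mathcal T_u\to\mathcal T_u$ be an injection such that, for all $v$,*
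$$\ell(\sigma v)=\ell(v)+1,\qquad v\otimes u=\sigma v+\big(\text{terms } w \text{ with }\ell(w)\le\ell(v)\big).$$
*Then $K_1(\mathcal O^\alpha)=0$, and $K_0(\mathcal O^\alpha)$ is free abelian with basis $\mathcal T_u\setminus\sigma\mathcal T_u$. The class $[1]$ is the basis element $\epsilon$.*

*Proof.* Define an endomorphism $\theta$ of $\mathbb Z\mathcal T_u$ by $\theta(\sigma v)=\varphi(v)$, and by $\theta(w)=w$ for $w\notin\sigma\mathcal T_u$. The map $\theta-\mathrm{id}$ strictly lowers $\ell$, so it is locally nilpotent and $\theta$ is invertible. Hence $\varphi=\theta\sigma$ is injective, and
$$\mathbb Z\mathcal T_u=\operatorname{im}\varphi\oplus\mathbb Z(\mathcal T_u\setminus\sigma\mathcal T_u).$$
Now apply Proposition 3.1. ∎

## 4 Examples – free orthogonal and quantum permutation groups

**Theorem 4.1** ([8, Theorem 4.1]). *Let $\mathbb G=O_n^+$ with $n\ge2$, or $\mathbb G=S_n^+$ with $n\ge4$. Then $\mathcal O^\alpha$ is a Kirchberg algebra with the UCT, and $(K_0,[1],K_1)=(\mathbb Z,1,0)$. Hence $\mathcal O^\alpha\cong\mathcal O_\infty$.*

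*Proof.* Both categories contain the white pair, so (B) holds. By Theorem 3.2 and Proposition 3.1, $\mathcal O^\alpha$ is a Kirchberg algebra with the UCT.

By [1, 2], the irreducible representations form a sequence $v_0=\epsilon,v_1,v_2,\dots$ such that, for $j\ge1$,
$$\begin{aligned}O_n^+&:\quad u=v_1, & v_j\otimes u&=v_{j+1}+v_{j-1},\\ S_n^+&:\quad u=v_1+v_0, & v_j\otimes u&=v_{j+1}+2v_j+v_{j-1}.\end{aligned}$$
Apply Lemma 3.5 with $\ell(v_j)=j$ and $\sigma v_j=v_{j+1}$. Only $\epsilon$ lies outside the image of $\sigma$. The Kirchberg–Phillips theorem gives the last claim. ∎

## 5 Examples – the quantum groups $H_n^{s+}$

The category of the quantum reflection group $H_n^{s+}$ is generated by $\pi_4$ and the block $b_s$ of $s$ lower white points [20]. Let $2\le s<\infty$ and $n\ge4$. By [4, Theorem 7.3], the irreducible representations $r_x$ are indexed by the words $x$ over $\mathbb Z/s\mathbb Z$, with $r_\varnothing=\epsilon$ and $r_1=u$. For a word $x$ and a letter $i$, the fusion rules give
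$$r_{xi}\otimes u=r_{xi1}+r_{x(i+1)}+\delta_{i,-1}\,r_x. \tag{5.1}$$

**Theorem 5.1** ([8, Theorem 5.11]). *For $\mathbb G=H_n^{s+}$ as above,* (C2) *holds with $k_0=s$, and $\mathcal O^\alpha$ is a Kirchberg algebra with the UCT. Its $K$-groups are*
$$K_0(\mathcal O^\alpha)\cong\bigoplus_{\mathbb N}\mathbb Z,\qquad K_1(\mathcal O^\alpha)=0.$$

*Proof.* The partition $b_s$ satisfies (B). Since $c(b_s)=s$ and $c(\pi_4)=0$, we have $k(\mathcal C)=s$. Theorem 3.2 and Proposition 3.1 give the first two claims.

Every word is obtained from $\varnothing$ by repeatedly appending the letter $1$ or adding $1$ to the last letter. By (5.1), every $r_x$ therefore lies in $\mathcal T_u$. Apply Lemma 3.5 with $\ell$ the word length and $\sigma r_x=r_{x1}$. The basis of $K_0$ consists of the words that do not end in $1$, and these form a countably infinite set. ∎

The proof also shows that $[1]$ is a basis element. So $\mathcal O^\alpha$ is, up to isomorphism, independent of $s\ge2$ and $n\ge4$.

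**Remark 5.2.** The ranges of $n$ and $s$ are left implicit in [8]. The bounds on $n$ are those under which the fusion rules used there hold, and they cannot simply be dropped. For $S_3^+=S_3$ we have $\varphi(\epsilon-\mathrm{sgn})=0$, so $K_1\neq0$. The value $s=1$ must be excluded from Theorem 5.1, because $H_n^{1+}=S_n^+$ has $K_0=\mathbb Z$.

**Remark 5.3.** For completeness, we recall the argument of [8] that these three actions are free. For multi-indices of length $k$,
$$(S_j^*\otimes1)\alpha(S_i)=1\otimes u_{j_1i_1}\cdots u_{j_ki_k}.$$
In each example $u_{ij}^*$ equals $u_{ij}$ or $u_{ij}^{s-1}$ [4, Lemma 4.2], so these monomials span a dense subspace of $C(\mathbb G)$. Hence $(\mathcal O_n\otimes1)\alpha(\mathcal O_n)$ has dense span in $\mathcal O_n\otimes C(\mathbb G)$.

## 6 A complement – all free easy quantum groups

Lemma 3.5 can also be applied without explicit fusion rules. Let $t(r)$ be the number of *through-blocks* of $r$, that is, of blocks meeting both rows. We use the following results of Freslon and Weber [6, Sections 2 and 4–6].

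- $T_r$ has rank $n^{t(r)}$.
- The partitions $r$ and $r^*r$ have the same upper row, with the same points lying in through-blocks.
- If $\mathcal C$ is noncrossing and $n\ge4$, the representation $u_p$ on $\operatorname{ran}P_p$ is irreducible. Moreover, $u_p\cong u_q$ if and only if $p=r^*r$ and $q=rr^*$ for some $r\in\mathcal C$.

**Theorem 6.1.** *Let $\mathbb G$ be a free easy quantum group with $n\ge4$. Then $K_1(\mathcal O^\alpha)=0$. The group $K_0(\mathcal O^\alpha)$ is free abelian on the classes in $\mathcal T_u$ that are not of the form $u_{p\otimes|}$, and $[1]$ is one of these basis elements.*

*Proof.* By (2.1), $\mathcal T_u$ consists of the classes of the $u_p$. Put $\ell(u_p)=t(p)$ and $\sigma u_p=u_{p\otimes|}$. Both are well defined by the facts above, and $\sigma$ raises $\ell$ by one.

To see that $\sigma$ is injective, suppose that $r^*r=p\otimes|$ and $rr^*=q\otimes|$. The last upper point of $r$ lies in a through-block with no other upper point. Likewise, the last lower point lies in a through-block with no other lower point. These two blocks would cross if they were distinct, so $r=r_0\otimes|$. Closing the last string with two-coloured pairs shows that $r_0\in\mathcal C$. Hence $u_p\cong u_q$.

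Let $w_p$ be the representation on $\operatorname{ran}T_p$, so that $w_p\otimes u=w_{p\otimes|}$. If $q\prec p$, then $t(q)<t(p)$, as one sees by comparing ranks and using $P_p\neq0$. So by (2.1), $w_p$ equals $u_p$ plus terms with $\ell<t(p)$. Each such term $u_q$ satisfies $u_q\otimes u\le w_{q\otimes|}$, and all components of $w_{q\otimes|}$ have $\ell\le t(p)$. Modulo terms with $\ell\le t(p)$, we therefore get
$$u_p\otimes u\equiv w_p\otimes u=w_{p\otimes|}\equiv u_{p\otimes|}.$$
Lemma 3.5 applies. ∎

When (B) also holds, $\mathcal O^\alpha$ is thus determined up to isomorphism by the rank of $K_0(\mathcal O^\alpha)$.

## References

[1] Banica T., Théorie des représentations du groupe quantique compact libre O(n), *C. R. Acad. Sci. Paris Sér. I Math.* **322** (1996), 241–244.

[2] Banica T., Symmetries of a generic coaction, *Math. Ann.* **314** (1999), 763–780.

[3] Banica T., Speicher R., Liberation of orthogonal Lie groups, *Adv. Math.* **222** (2009), 1461–1501.

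[4] Banica T., Vergnioux R., Fusion rules for quantum reflection groups, *J. Noncommut. Geom.* **3** (2009), 327–359, arXiv:0805.4801.

[5] Bates T., Pask D., Raeburn I., Szymański W., The $C^*$-algebras of row-finite graphs, *New York J. Math.* **6** (2000), 307–324.

[6] Freslon A., Weber M., On the representation theory of partition (easy) quantum groups, *J. Reine Angew. Math.* **720** (2016), 155–197, arXiv:1308.6390.

[7] Gabriel O., Fixed points of compact quantum groups actions on Cuntz algebras, *Ann. Henri Poincaré* **15** (2014), 1013–1036, arXiv:1210.5630.

[8] Gabriel O., Weber M., Fixed point algebras for easy quantum groups, *SIGMA* **12** (2016), 097, arXiv:1606.00569.

[9] Hartglass M., Penneys D., $C^*$-algebras from planar algebras I: canonical $C^*$-algebras associated to a planar algebra, *Trans. Amer. Math. Soc.* **369** (2017), 3977–4019, arXiv:1401.2485.

[10] Konishi Y., Nagisa M., Watatani Y., Some remarks on actions of compact matrix quantum groups on $C^*$-algebras, *Pacific J. Math.* **153** (1992), 119–127.

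[11] Kumjian A., Pask D., $C^*$-algebras of directed graphs and group actions, *Ergodic Theory Dynam. Systems* **19** (1999), 1503–1519.

[12] Kumjian A., Pask D., Raeburn I., Renault J., Graphs, groupoids, and Cuntz–Krieger algebras, *J. Funct. Anal.* **144** (1997), 505–541.

[13] Mann M.H., Raeburn I., Sutherland C.E., Representations of finite groups and Cuntz–Krieger algebras, *Bull. Austral. Math. Soc.* **46** (1992), 225–243.

[14] Marciniak M., Actions of compact quantum groups on $C^*$-algebras, *Proc. Amer. Math. Soc.* **126** (1998), 607–616.

[15] Pask D., Raeburn I., On the $K$-theory of Cuntz–Krieger algebras, *Publ. Res. Inst. Math. Sci.* **32** (1996), 415–443.

[16] Phillips N.C., A classification theorem for nuclear purely infinite simple $C^*$-algebras, *Doc. Math.* **5** (2000), 49–114.

[17] Raeburn I., Szymański W., Cuntz–Krieger algebras of infinite graphs and matrices, *Trans. Amer. Math. Soc.* **356** (2004), 39–59.

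[18] Raum S., Isomorphisms and fusion rules of orthogonal free quantum groups and their complexifications, arXiv:1006.2979.

[19] Rørdam M., Classification of nuclear, simple $C^*$-algebras, in *Encyclopaedia Math. Sci.*, Vol. 126, Springer, Berlin, 2002, 1–145.

[20] Tarrago P., Weber M., Unitary easy quantum groups: the free case and the group case, *Int. Math. Res. Not.* (2017), 5710–5750, arXiv:1512.00195.

[21] Woronowicz S.L., Compact matrix pseudogroups, *Comm. Math. Phys.* **111** (1987), 613–665.
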